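\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dom}{{{\mathbb T}^d}}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Global existence for nonlocal cross-diffusion systems]{A short proof of
global existence \\ for nonlocal cross-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An elementary proof is given of the theorem of J\"ungel, Portisch, and Zurek on
global weak solutions to nonlocal cross-diffusion systems with positive definite
kernels in detailed balance. The logarithms of the densities and the interaction
potentials are approximated in the same space of trigonometric polynomials. This
gives an ordinary differential equation that satisfies the Shannon and the Rao
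entropy identities exactly. A single limit, involving only products of strongly and
weakly convergent sequences in $L^2$, yields the solution. The kernels need only be
integrable. Short proofs of the weak-strong uniqueness and the localization limit
are added.
\end{abstract}

\keywords{Cross diffusion, nonlocal interaction, entropy variables, Galerkin method,
global existence, uniqueness, localization limit.}

\subjclass[2020]{35K40, 35K55, 35Q92, 35A35.}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

This note is concerned with the equations
\begin{equation}\label{1.eq}
  \pa_t u_i = \diver\big(\sigma\na u_i + u_i\na p_i[u]\big), \quad t>0, \qquad
  u_i(0)=u_i^0, \qquad i=1,\ldots,n,
\end{equation}
for densities $u=(u_1,\ldots,u_n)$ on the torus $\dom=\R^d/\Z^d$. Here $\sigma>0$,
and the equations are coupled through the potentials
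\begin{equation}\label{1.p}
  p_i[u] = \sum_{j=1}^n K_{ij}*u_j, \quad i=1,\ldots,n.
\end{equation}
The system models populations that sense each other at a distance \cite{GHLP22},
and it is a mean-field limit of interacting particles \cite{CDJ19}.

The main theorem of J\"ungel, Portisch, and Zurek \cite[Theorem 2]{JPZ22} provides
global weak solutions for any $n$ and $d$, if the kernels are positive definite, in
detailed balance, and in $L^{d/2}(\dom)$ (with modifications for $d\le 2$).
Their proof combines the implicit Euler scheme with a higher-order regularization
and a fixed-point theorem. It removes the two approximations one after the other,
using a time-discrete Aubin--Lions lemma and a compensated compactness lemma.
Our aim is to prove the theorem without these tools.

Two other constructions have appeared since. The first one is by finite volumes;
see \cite{JPZ24} for $d=1$. J\"ungel, Li, and Sun \cite{JLS26} treat integrable
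kernels in any dimension by an implicit Scharfetter--Gummel scheme, which requires
Schaefer's fixed-point theorem, an estimate of the discrete Fisher information, and
discrete compactness arguments. The second one is by regularization. J\"ungel,
Nguyen, and Sun \cite{JNS26} mollify the kernels, solve the resulting nonlinear
parabolic system, and apply the Aubin--Lions lemma. They assume that
$K_{ij}\in L^\infty(\dom)$ or $\na K_{ij}\in L^{d,\infty}(\dom)$, which does not
cover all kernels of \cite{JPZ22}, and they also prove uniqueness for these classes.
Bounded kernels that need not be positive definite are studied in \cite{CSS24}.

\subsection{Description of the approach}

Like \cite{JPZ22}, we work with the Shannon and Rao entropies
\begin{align}
  H_1(u) &= \sum_{i=1}^n\pi_i\int_\dom u_i(\log u_i-1)dx, \nonumber \\
  H_2(u) &= \frac12\sum_{i,j=1}^n\pi_i\int_\dom\int_\dom
  K_{ij}(x-y)u_i(x)u_j(y)dxdy, \label{1.H2}
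\end{align}
where $\pi_i>0$ are the detailed-balance weights. Their dissipation is computed by
testing \eqref{1.eq} with $\pi_i\log u_i$ and $\pi_ip_i[u]$, respectively. Two
observations shorten the proof.

First, both test functions can be put into one finite-dimensional space. We take
$\log u_i$ to be a trigonometric polynomial of degree at most $N$ and truncate the
Fourier series of $p_i[u]$ at the same degree. The Galerkin system is then an
ordinary differential equation, its densities are smooth and positive by
construction, and both entropy computations hold without error terms. No
approximate partial differential equation has to be solved.

Second, the mixed term $\sum_i\pi_i\int_\dom\na u_i\cdot\na p_i[u]dx$ in the entropy
balance, of which only the sign is used in \cite{JPZ22}, controls $\na p[u]$ in
$L^2$. We may therefore pass to the limit in
$\sqrt{u_i}\,(\sqrt{u_i}\,\na p_i[u])$ one factor at a time, each time with a
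strongly and a weakly convergent sequence in $L^2$. This replaces compensated
compactness, and the limit involves no exponents that depend on $d$.

The ingredients have precedents. The substitution $u_i=\exp w_i$ belongs to the
entropy method \cite{Jue15} and is used in \cite{JPZ22}. Galerkin approximations
in entropy variables occur as moment closures \cite{Lev96}, as projections of
Fokker--Planck equations onto exponential families \cite{BrPi09}, and as schemes for
local cross-diffusion systems \cite{Egg19,BPS22}; the space-time scheme of
\cite{BPS22} also gives an existence proof. For kernels that factorize as
convolutions, the mixed term supplies the gradient bounds in \cite{LiMG01,DHPP24}.
Our compactness step is the usual mollification proof of the Aubin--Lions lemma.
What appears to be new is the use of a common space for both entropy variables,
with no regularizing term, together with the $L^2$ bound for general kernels.

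The note contains:
\begin{itemize}
\item a complete proof of the existence theorem of \cite{JPZ22}, for integrable
kernels and with the additional property $\na p_i[u]\in L^2$;
\item as supplements, short proofs of the weak-strong uniqueness and the
localization limit of \cite{JPZ22}.
\end{itemize}

Section \ref{sec.main} contains the statements and Section \ref{sec.ex} the
existence proof. The two supplements follow in Sections \ref{sec.ws} and
\ref{sec.loc}. Appendix \ref{aux} lists the textbook facts (A1)--(A4) that we use.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Main results}\label{sec.main}

The hypotheses are those of \cite{JPZ22}, except that (H2) is weaker.
\begin{itemize}
\item[(H1)] Data: $d\ge 1$, $\sigma>0$, and $0\le u_i^0\in L^2(\dom)$ for all $i$.
\item[(H2)] Integrability: $K_{ij}\in L^1(\dom)$ for all $i,j$.
\item[(H3)] Detailed balance: For some $\pi_1,\ldots,\pi_n>0$, we have
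$\pi_iK_{ij}(z)=\pi_jK_{ji}(-z)$ for all $i,j$ and a.e.\ $z\in\dom$.
\item[(H4)] Positive definiteness: $H_2(v)\ge 0$ for all $v\in L^2(\dom;\R^n)$.
\end{itemize}

We equip $L^2(\dom;\R^n)$ with the inner product
$(u,v)_\pi=\sum_i\pi_i\int_\dom u_iv_idx$ and its norm $\|\cdot\|_\pi$, and we use
the same symbols for gradients. By (H2)--(H4), the operator $v\mapsto p[v]$ is
bounded, symmetric, and nonnegative on this space, and $H_2(v)=\frac12(p[v],v)_\pi$.
By Young's convolution inequality, its norm is at most some $\Lambda>0$ that
depends only on the weights $\pi_i$ and a bound for the norms
$\|K_{ij}\|_{L^1(\dom)}$.

\begin{remark}[Rao entropy outside $L^2$]\label{rem.H2}\rm
Since solutions are not known to stay in $L^2(\dom)$, we specify the meaning of
$H_2(u(t))$. For $v\in L^2(\dom;\R^n)$, Parseval's identity gives
\begin{equation}\label{2.H2}
  H_2(v) = \sum_{k\in\Z^d}h_k(v), \quad
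  h_k(v) := \frac12\sum_{i,j=1}^n\pi_i\widehat K_{ij}(k)\widehat v_j(k)
  \overline{\widehat v_i(k)}.
\end{equation}
For any $v\in L^1(\dom;\R^n)$, the number $h_k(v)$ is real by (H3) and thus equals
$h_{-k}(v)$. It is nonnegative by (H4), applied to the part of $v$ with frequencies
$\pm k$. Hence \eqref{2.H2} defines $H_2(v)\in[0,\infty]$ for all such $v$.

This agrees with \eqref{1.H2} if $K_{ij}\in L^s(\dom)$ and $v_j\in L^{s'}(\dom)$
with $1/s+1/s'=1$. Indeed, $|K_{ij}|*|v_j|$ is then bounded, so \eqref{1.H2}
converges absolutely and is the value at $z=0$ of the continuous function
$z\mapsto\frac12\sum_i\pi_i\int_\dom v_i(x)p_i[v](x+z)dx$. This function has the
Fourier coefficients $h_k(v)\ge 0$, and (A1) applies.
\qed\end{remark}

Let $Q_T=\dom\times(0,T)$, $q=(d+2)/(d+1)$, and $W^{-1,q}(\dom)=W^{1,d+2}(\dom)'$.
As in \cite{JPZ22}, a {\em weak solution} on $(0,T)$ attains its initial datum in
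$W^{-1,q}(\dom)$ and satisfies
\begin{equation}\label{2.wf}
  \int_0^T\langle\pa_tu_i,\phi\rangle dt
  + \int_0^T\int_\dom\big(\sigma\na u_i+u_i\na p_i[u]\big)\cdot\na\phi\,dxdt = 0
\end{equation}
for all $\phi\in L^{d+2}(0,T;W^{1,d+2}(\dom))$ and all $i$. It is {\em global} if
this holds for every $T>0$.

\begin{theorem}[Global existence]\label{thm.ex}
Under (H1)--(H4), problem \eqref{1.eq}--\eqref{1.p} has a nonnegative global weak
solution $u$ such that, for all $T>0$ and $i=1,\ldots,n$,
\begin{equation}\label{2.reg}
\begin{aligned}
  & \sqrt{u_i}\in L^2(0,T;H^1(\dom)), \quad
  u_i\in L^{1+2/d}(Q_T)\cap L^q(0,T;W^{1,q}(\dom)), \\
  & \pa_tu_i\in L^q(0,T;W^{-1,q}(\dom)), \quad u_i\na p_i[u]\in L^q(Q_T),
\end{aligned}
\end{equation}
and, for every $t\ge 0$,
\begin{align}
  H_1(u(t)) + \sum_{i=1}^n\pi_i\int_0^t\int_\dom\Big(4\sigma|\na\sqrt{u_i}|^2
  + \frac{1}{\Lambda}|\na p_i[u]|^2\Big)dxd\tau &\le H_1(u^0), \label{2.ei1} \\
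  H_2(u(t)) + \sum_{i=1}^n\pi_i\int_0^t\int_\dom u_i|\na p_i[u]|^2dxd\tau
  &\le H_2(u^0). \label{2.ei2}
\end{align}
\end{theorem}

This contains \cite[Theorem 2]{JPZ22}. There, the term with $\Lambda$ is absent, and
$K_{ij}\in L^s(\dom)$ with $s=d/2$ for $d>2$, $s>1$ for $d=2$, and $s=1$ for $d=1$.
For these exponents, $\sqrt{u_i(t)}\in H^1(\dom)\hookrightarrow L^{2s'}(\dom)$ for
a.e.\ $t$. By Remark \ref{rem.H2}, $H_2(u(t))$ is then the absolutely convergent
integral \eqref{1.H2} for a.e.\ $t$. The extension to $L^1$ kernels is not new
in itself; see \cite{JLS26}.

\begin{theorem}[Uniqueness]\label{thm.ws}
Let $K_{ij}\in L^2(\dom)$ for all $i,j$. Then problem \eqref{1.eq}--\eqref{1.p} has
at most one weak solution with components in
$L^2(0,T;H^1(\dom))\cap H^1(0,T;H^{-1}(\dom))$.
\end{theorem}

This implies the weak-strong uniqueness of \cite[Theorem 4]{JPZ22}, where the
kernels are bounded and both solutions belong to this class. Hypotheses (H3)--(H4)
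are not needed. For bounded, symmetric, positive definite kernels, uniqueness in a
larger class is known from \cite{JNS26}.

\begin{theorem}[Localization limit]\label{thm.loc}
Assume (H1). Let $K_{ij}^\eps$ be bounded in $L^1(\dom)$, satisfy (H3)--(H4) with
weights independent of $\eps$, and converge to $a_{ij}\delta_0$ in the sense of
distributions as $\eps\to 0$. Let $u^\eps$ be corresponding solutions from Theorem
\ref{thm.ex}. Then, along a subsequence, $u^\eps\to u$ strongly in
$L^2(0,T;L^r(\dom))$, where $r=d/(d-1)$ if $d\ge 2$ and $r<\infty$ is arbitrary if
$d=1$. The limit is a nonnegative weak solution to \eqref{1.eq} with
$p_i[u]=\sum_ja_{ij}u_j$.
\end{theorem}

This includes \cite[Theorem 5]{JPZ22}, which concerns the kernels
$a_{ij}\eps^{-d}B(|x|/\eps)$ with a normalized, compactly supported profile $B$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

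\section{Global existence}\label{sec.ex}

We prove Theorem \ref{thm.ex}. Let $V_N$ be the space of real trigonometric
polynomials with frequencies $|k|\le N$, and let $\Pi_N$ be the $L^2$-orthogonal
projection onto $V_N$, applied componentwise.

\medskip
{\em Step 1: An ordinary differential equation.}
Each $u_i^0$ is an $L^2$ limit of positive continuous functions, whose logarithms
are uniform limits of trigonometric polynomials. We can therefore choose
$w_i^N(0)\in V_N$ such that $\exp w_i^N(0)\to u_i^0$ in $L^2(\dom)$. With these
initial values and the notation
$$
  u_i^N = \exp w_i^N, \qquad p_i^N = p_i[\Pi_Nu^N], \qquad
  J_i^N = \sigma\na u_i^N + u_i^N\na p_i^N,
$$
we look for $w_1^N(t),\ldots,w_n^N(t)\in V_N$ solving
\begin{equation}\label{3.ode}
  \int_\dom\pa_tu_i^N\phi\,dx = -\int_\dom J_i^N\cdot\na\phi\,dx
  \quad\mbox{for all }\phi\in V_N.
\end{equation}
Expand $w_i^N$ in a basis $(e_a)$ of $V_N$. Since $\pa_tu_i^N=u_i^N\pa_tw_i^N$, the
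time derivatives of the coefficients are multiplied in \eqref{3.ode} by the positive
definite matrix $(\int_\dom u_i^Ne_ae_bdx)_{a,b}$. This matrix and the right-hand
side depend smoothly on the coefficients. By the Picard--Lindel\"of theorem, there
is a solution on a maximal interval $[0,T_N)$, and $T_N=\infty$ if $w^N$ is bounded.

\medskip
{\em Step 2: Entropy estimates.}
Convolutions map $V_N$ into itself, so both $\pi_iw_i^N$ and $\pi_ip_i^N$ are
admissible in \eqref{3.ode}. Moreover, by the symmetry of $p$,
$$
  (\pa_tu^N,p^N)_\pi = (\pa_t\Pi_Nu^N,p[\Pi_Nu^N])_\pi
  = \frac{d}{dt}H_2(\Pi_Nu^N).
$$
After summation over $i$, the two test functions therefore give
\begin{align}
  \frac{d}{dt}H_1(u^N) + 4\sigma\sum_{i=1}^n\pi_i\int_\dom|\na(u_i^N)^{1/2}|^2dx
  + (\na u^N,\na p^N)_\pi &= 0, \label{3.H1} \\
  \frac{d}{dt}H_2(\Pi_Nu^N) + \sum_{i=1}^n\pi_i\int_\dom u_i^N|\na p_i^N|^2dx
  + \sigma(\na u^N,\na p^N)_\pi &= 0. \label{3.H2}
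\end{align}
The Cauchy--Schwarz inequality for the nonnegative symmetric form
$(p[\cdot],\cdot)_\pi$ shows that
$$
  \|p[v]\|_\pi^4 \le (p[v],v)_\pi\,(p[p[v]],p[v])_\pi
  \le \Lambda(p[v],v)_\pi\|p[v]\|_\pi^2.
$$
Taking for $v$ the partial derivatives of $\Pi_Nu^N$, we find that
\begin{equation}\label{3.key}
  (\na u^N,\na p^N)_\pi = (\na\Pi_Nu^N,\na p^N)_\pi
  \ge \frac{1}{\Lambda}\|\na p^N\|_\pi^2.
\end{equation}
Both entropies are continuous with respect to the $L^2$ norm, so that
\begin{equation}\label{3.init}
  H_1(u^N(0))\to H_1(u^0), \qquad H_2(\Pi_Nu^N(0))\to H_2(u^0).
\end{equation}
We integrate \eqref{3.H1}--\eqref{3.H2} in time and use \eqref{3.key}, $H_2\ge 0$,
and $z(1+|\log z|)\le C(z(\log z-1)+2)$. This yields, with $C$ independent of $N$,
\begin{equation}\label{3.est}
  \sup_{t<T_N}\int_\dom u_i^N(1+|\log u_i^N|)dx
  + \int_0^{T_N}\!\!\int_\dom\big(|\na(u_i^N)^{1/2}|^2
  + (1+u_i^N)|\na p_i^N|^2\big)dxdt \le C.
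\end{equation}

\medskip
{\em Step 3: The approximate solution is global.}
Fix $N$ and suppose that $\|w_i^N(t_\ell)\|_{L^2(\dom)}\to\infty$ for some $i$ and
some times $t_\ell<T_N$. As $V_N$ has finite dimension, a subsequence of
$w_i^N(t_\ell)/\|w_i^N(t_\ell)\|_{L^2(\dom)}$ converges uniformly to a nonzero
trigonometric polynomial, which vanishes only on a null set. Along this subsequence,
$|w_i^N(t_\ell)|\to\infty$ a.e. The mass is conserved (take $\phi=1$ in
\eqref{3.ode}), so \eqref{3.est} gives, for every $R>0$,
$$
  0 < \int_\dom u_i^N(0)dx = \int_\dom u_i^N(t_\ell)dx
  \le e^R\operatorname{meas}\{|w_i^N(t_\ell)|\le R\} + \frac{C}{R}.
$$
Letting $\ell\to\infty$ and then $R\to\infty$, we reach a contradiction. Thus $w^N$
is bounded and $T_N=\infty$.

\medskip
{\em Step 4: Compactness.}
By \eqref{3.est} and the Cauchy--Schwarz inequality, $\na u_i^N$ and $J_i^N$ are
bounded in $L^2(0,\infty;L^1(\dom))$. The Fourier coefficients of $u_i^N$ are
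bounded by the mass, and \eqref{3.ode} implies that
$$
  |\widehat u_i^N(k,t)-\widehat u_i^N(k,\tau)| \le C|k|\,|t-\tau|^{1/2}
  \quad\mbox{for }N\ge|k|.
$$
The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence along which
all these coefficients converge for all $t\ge 0$. For each $t$, the sequence
$(u_i^N(t))$ is relatively weakly compact in $L^1(\dom)$ by \eqref{3.est} and (A2),
and all its limit points have the same Fourier coefficients. Hence, for some
$u_i(t)\ge 0$,
\begin{equation}\label{3.weak}
  u_i^N(t)\rightharpoonup u_i(t)\quad\mbox{weakly in }L^1(\dom)
  \mbox{ for every }t\ge 0.
\end{equation}
Let $\rho_\delta$ be a spatial mollifier supported in $\{|x|\le\delta\}$. By
\eqref{3.weak}, $\rho_\delta*u_i^N$ converges pointwise and boundedly in $Q_T$ for
fixed $\delta$, while
$$
  \|u_i^N-\rho_\delta*u_i^N\|_{L^2(0,T;L^1(\dom))}
  \le \delta\|\na u_i^N\|_{L^2(0,T;L^1(\dom))} \le C\delta.
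$$
So $(u_i^N)$ is a Cauchy sequence in $L^2(0,T;L^1(\dom))$, and its limit is $u_i$.
Since $|\sqrt a-\sqrt b|^2\le|a-b|$, we obtain for every $T>0$
\begin{equation}\label{3.strong}
  (u_i^N)^{1/2}\to\sqrt{u_i}\quad\mbox{strongly in }L^2(Q_T).
\end{equation}

\medskip
{\em Step 5: Limit $N\to\infty$.}
We claim that, weakly in $L^2(Q_T)$,
\begin{equation}\label{3.three}
  \na(u_i^N)^{1/2}\rightharpoonup\na\sqrt{u_i}, \qquad
  \na p_i^N\rightharpoonup\na p_i[u], \qquad
  (u_i^N)^{1/2}\na p_i^N\rightharpoonup\sqrt{u_i}\,\na p_i[u].
\end{equation}
All three sequences are bounded by \eqref{3.est}, so it suffices to identify their
limits. The first one follows from \eqref{3.strong}. For the second one, the $k$th
Fourier coefficient of $p_i^N(t)$ equals
$\sum_j\widehat K_{ij}(k)\widehat u_j^N(k,t)$ for $N\ge|k|$, and it converges
boundedly to that of $p_i[u(t)]$. The third sequence is the product of
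\eqref{3.strong} and the second one, so it converges weakly in $L^1(Q_T)$ to the
product of the limits. This proves \eqref{3.three}.

Multiplying once more by \eqref{3.strong}, we infer that
$$
  J_i^N = (u_i^N)^{1/2}\big(2\sigma\na(u_i^N)^{1/2}+(u_i^N)^{1/2}\na p_i^N\big)
  \rightharpoonup J_i := \sigma\na u_i+u_i\na p_i[u]
$$
weakly in $L^1(Q_T)$. We integrate \eqref{3.ode} in time and let $N\to\infty$:
\begin{equation}\label{3.lim}
  \int_\dom(u_i(t)-u_i^0)\phi\,dx = -\int_0^t\int_\dom J_i\cdot\na\phi\,dxd\tau
\end{equation}
for all $t\ge 0$ and all trigonometric polynomials $\phi$.

The functional $H_1$ is convex and, by Fatou's lemma, lower semicontinuous on the
nonnegative $L^1$ functions. Thus $H_1(u(t))\le\liminf H_1(u^N(t))$ by
\eqref{3.weak}. Fatou's lemma for the series \eqref{2.H2} gives
$H_2(u(t))\le\liminf H_2(\Pi_Nu^N(t))$. Inequalities \eqref{2.ei1}--\eqref{2.ei2}
now follow from \eqref{3.H1}--\eqref{3.init}, the convergences \eqref{3.three}, and
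the weak lower semicontinuity of the $L^2$ norm.

\medskip
{\em Step 6: Regularity.}
We have shown that $\sqrt{u_i}\in L^\infty(0,T;L^2(\dom))\cap L^2(0,T;H^1(\dom))$,
and (A3) gives $\sqrt{u_i}\in L^{2+4/d}(Q_T)$. Both $\na u_i$ and $u_i\na p_i[u]$
are products of $\sqrt{u_i}$ and a function in $L^2(Q_T)$. They lie in $L^q(Q_T)$
because $1/q=1/(2+4/d)+1/2$. Trigonometric polynomials are dense in
$W^{1,d+2}(\dom)\hookrightarrow L^\infty(\dom)$, so \eqref{3.lim} means that
$$
  u_i(t) = u_i^0 + \int_0^t\diver J_i\,d\tau\quad\mbox{in }W^{-1,q}(\dom),
  \qquad \diver J_i\in L^q(0,T;W^{-1,q}(\dom)).
$$
This gives \eqref{2.reg}, the weak formulation \eqref{2.wf}, and the initial
condition. Theorem \ref{thm.ex} is proved. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Weak-strong uniqueness}\label{sec.ws}

We prove Theorem \ref{thm.ws}, writing $\|\cdot\|_r$ for the $L^r(\dom)$ norm.
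Let $u$ and $v$ be two solutions in the stated class and set $z=u-v$. By (A4), both
are continuous in time with values in $L^2(\dom)$. Since
$\|\na p[u]\|_\infty\le C\|\na u\|_2$ and likewise for $v$, the fluxes belong to
$L^2(Q_T)$. By density, we may test \eqref{2.wf} with $z_i$, which leads to
$$
  \frac12\frac{d}{dt}\|z\|_2^2 + \sigma\|\na z\|_2^2
  \le \big(\|z\|_2\|\na p[u]\|_\infty + \|v\|_2\|\na p[z]\|_\infty\big)\|\na z\|_2.
$$
We split the kernels into a small and a smooth part:
$$
  \na p_i[z] = \sum_{j=1}^n\big((K_{ij}-\Pi_NK_{ij})*\na z_j
  + (\na\Pi_NK_{ij})*z_j\big).
$$
As $\Pi_NK_{ij}\to K_{ij}$ in $L^2(\dom)$, a large fixed $N$ gives
$\|v\|_2\|\na p[z]\|_\infty\le\frac{\sigma}{2}\|\na z\|_2+C\|z\|_2$ for a.e.\ $t$.
By Young's inequality,
$$
  \frac{d}{dt}\|z\|_2^2 \le C\big(1+\|\na u\|_2^2\big)\|z\|_2^2.
$$
The coefficient is integrable in time and $z(0)=0$, so $z=0$ by Gronwall's lemma.
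\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Localization limit}\label{sec.loc}

We turn to Theorem \ref{thm.loc}. The constant $\Lambda$ can be chosen independently
of $\eps$, and the initial Rao entropies are at most $\frac12\Lambda\|u^0\|_\pi^2$.
By \eqref{2.ei1}--\eqref{2.ei2}, the solutions $u^\eps$ and their potentials satisfy
\eqref{3.est} on $(0,\infty)$, uniformly in $\eps$. They also satisfy \eqref{3.lim},
which takes the place of \eqref{3.ode}. The $k$th Fourier coefficient of the $i$th
potential is $\sum_j\widehat K_{ij}^\eps(k)\widehat u_j^\eps(k,t)$, and
$\widehat K_{ij}^\eps(k)\to a_{ij}$. Steps 4--6 of Section \ref{sec.ex} use nothing
else to produce a weak solution. Hence a subsequence of $(u^\eps)$ converges in
$L^2(0,T;L^1(\dom))$ to a nonnegative weak solution $u$ with
$p_i[u]=\sum_ja_{ij}u_j$, and $u$ inherits the bounds \eqref{3.est}.

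It remains to improve the convergence. For fixed $R>1$, the bounded functions
$\min\{u_i^\eps,R\}$ converge to $\min\{u_i,R\}$ in $L^2(0,T;L^r(\dom))$. For the
remainder, the embedding $W^{1,1}(\dom)\hookrightarrow L^r(\dom)$, the
Cauchy--Schwarz inequality, and \eqref{3.est} give
$$
  \|(u_i^\eps-R)^+\|_{L^r(\dom)}
  \le C\int_{\{u_i^\eps>R\}}\big(u_i^\eps+|\na u_i^\eps|\big)dx
  \le \frac{C}{\sqrt{\log R}}\|(u_i^\eps)^{1/2}\|_{H^1(\dom)},
$$
and the same holds for $u_i$. Thus the remainders tend to zero in
$L^2(0,T;L^r(\dom))$ as $R\to\infty$, uniformly in $\eps$, and the theorem follows.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{appendix}
\section{Auxiliary results}\label{aux}

The following facts are classical; see \cite{Gra14} for (A1) and \cite{Bre11,Eva10}
for the others.
\begin{itemize}
\item[(A1)] Fej\'er's theorem: The Fej\'er means of $f\in C^0(\dom)$ converge
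uniformly to $f$. If $\widehat f(k)\ge 0$ for all $k$, it follows by monotone
convergence that $f(0)=\sum_k\widehat f(k)$.
\item[(A2)] Dunford--Pettis theorem: A sequence $f_N\ge 0$ with
$\sup_N\int_\dom f_N(1+|\log f_N|)dx<\infty$ is uniformly integrable and therefore
has a subsequence that converges weakly in $L^1(\dom)$.
\item[(A3)] Gagliardo--Nirenberg inequality: For $f\in H^1(\dom)$,
$$
  \|f\|_{L^{2+4/d}(\dom)}^{2+4/d}
  \le C\|f\|_{H^1(\dom)}^2\|f\|_{L^2(\dom)}^{4/d}.
$$
\item[(A4)] Chain rule (used only in Section \ref{sec.ws}): If
$f\in L^2(0,T;H^1(\dom))\cap H^1(0,T;H^{-1}(\dom))$, then
$f\in C^0([0,T];L^2(\dom))$, and $\|f\|_{L^2(\dom)}^2$ is absolutely continuous in
time with derivative $2\langle\pa_tf,f\rangle$.
\end{itemize}
\end{appendix}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{BPS22} M.~Braukhoff, I.~Perugia, and P.~Stocker. An entropy structure
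preserving space-time formulation for cross-diffusion systems: Analysis and Galerkin
discretization. {\em SIAM J. Numer. Anal.} 60 (2022). arXiv:2006.13069.

\bibitem{Bre11} H.~Brezis. {\em Functional Analysis, Sobolev Spaces and Partial
Differential Equations}. Springer, New York, 2011.

\bibitem{BrPi09} D.~Brigo and G.~Pistone. Projecting the Fokker--Planck equation
onto a finite dimensional exponential family. arXiv:0901.1308.

\bibitem{CSS24} J.~A.~Carrillo, Y.~Salmaniw, and J.~Skrzeczkowski. Well-posedness of
aggregation-diffusion systems with irregular kernels. arXiv:2406.09227.

\bibitem{CDJ19} L.~Chen, E.~Daus, and A.~J\"ungel. Rigorous mean-field limit and
cross-diffusion. {\em Z. Angew. Math. Phys.} 70 (2019), no.~122.

\bibitem{DHPP24} M.~Doumic, S.~Hecht, B.~Perthame, and D.~Peurichard. Multispecies
cross-diffusions: from a nonlocal mean-field to a porous medium system without
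self-diffusion. {\em J. Differential Equations} 389 (2024). arXiv:2306.01777.

\bibitem{Egg19} H.~Egger. Structure preserving approximation of dissipative
evolution problems. {\em Numer. Math.} 143 (2019). arXiv:1804.08648.

\bibitem{Eva10} L.~C.~Evans. {\em Partial Differential Equations}. Second edition.
Amer. Math. Soc., Providence, 2010.

\bibitem{GHLP22} V.~Giunta, T.~Hillen, M.~Lewis, and J.~Potts. Local and global
existence for nonlocal multispecies advection-diffusion models.
{\em SIAM J. Appl. Dyn. Syst.} 21 (2022).

\bibitem{Gra14} L.~Grafakos. {\em Classical Fourier Analysis}. Third edition.
Springer, New York, 2014.

\bibitem{Jue15} A.~J\"ungel. The boundedness-by-entropy method for cross-diffusion
systems. {\em Nonlinearity} 28 (2015), 1963--2001.

\bibitem{JLS26} A.~J\"ungel, P.~Li, and Z.~Sun. A generalized Scharfetter--Gummel
scheme for nonlocal cross-diffusion systems. arXiv:2601.01731.

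\bibitem{JNS26} A.~J\"ungel, T.~T.~Nguyen, and Z.~Sun. Weak--weak stability for
multi-species nonlocal cross-diffusion systems with endpoint Lorentz kernels.
arXiv:2611.28932.

\bibitem{JPZ22} A.~J\"ungel, S.~Portisch, and A.~Zurek. Nonlocal cross-diffusion
systems for multi-species populations and networks. {\em Nonlinear Anal.} 219
(2022), no.~112800. Statements and numbering refer to the version of April 2021,
arXiv:2104.06292.

\bibitem{JPZ24} A.~J\"ungel, S.~Portisch, and A.~Zurek. A convergent finite-volume
scheme for nonlocal cross-diffusion systems for multi-species populations.
{\em ESAIM Math. Model. Numer. Anal.} 58 (2024), 759--792.

\bibitem{Lev96} C.~D.~Levermore. Moment closure hierarchies for kinetic theories.
{\em J. Stat. Phys.} 83 (1996), 1021--1065.

\bibitem{LiMG01} P.-L.~Lions and S.~Mas-Gallic. Une m\'ethode particulaire
d\'eterministe pour des \'equations diffusives non lin\'eaires.
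{\em C. R. Acad. Sci. Paris S\'er. I} 332 (2001), 369--376.

\end{thebibliography}

\end{document}
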